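\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{A Simple Approximation Algorithm for Bipartite Matching with Penalties in Doubling Metrics}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Algorithm for Bipartite Matching with Penalties}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Bipartite matching, penalties, doubling metrics, cycle canceling}

\DeclareMathOperator{\poly}{poly}
\newcommand{\ddim}{\mathsf{ddim}}
\newcommand{\OPT}{\mathsf{OPT}}

\begin{document}
\maketitle

\begin{abstract}
We revisit minimum-cost bipartite matching with penalties: given $n$ red and blue points in a metric space, each with a nonnegative penalty, find a red--blue matching that minimizes its total length plus the penalties of the unmatched points.
Oh, Park, and Song recently proved that, in constant doubling dimension, a $(1+\varepsilon)$-approximate solution can be found in $O(n\poly(\log n,1/\varepsilon))$ time with high probability.
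We give a short and elementary proof of their theorem.
Our algorithm is a local search that assigns points to meeting places and improves the assignment along negative cycles.
Its only dynamic data structure is a balanced binary tree of small distance tables.
\end{abstract}

\section{Introduction}
A standard way to compare two point sets is to pair their points and add up the distances within the pairs.
If every point must be paired, this is the geometric minimum-cost perfect bipartite matching problem.
In Euclidean spaces of fixed dimension, it can be approximated within a factor of $1+\varepsilon$ in near-linear time, both with randomization~\cite{RA20} and without it~\cite{ACRX22}.
When the sets differ in size or contain outliers, it is more reasonable to let each point stay unmatched at a price of its own.

This leads to \emph{minimum-cost bipartite matching with penalties}.
The input consists of disjoint sets $R$ and $B$ of \emph{red} and \emph{blue} points in a metric space $(\mathcal M,d)$, and a penalty $p(v)\ge 0$ for each point $v$ of $X=R\cup B$.
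A \emph{matching} is a set $M\subseteq R\times B$ of disjoint pairs, and it costs
\[
  \mathrm w(M)=\sum_{(r,b)\in M}d(r,b)+\sum_{v\text{ unmatched in }M}p(v).
\]
We write $\OPT$ for the minimum cost.
Oh, Park, and Song~\cite{OPS26} gave the first near-linear time approximation scheme for this problem.
It applies whenever the \emph{doubling dimension} $\ddim$ of $\mathcal M$ is constant, which means that a constant number $2^{\ddim}$ of balls of radius $s/2$ suffice to cover any ball of radius $s$.

\subparagraph*{Our result.}
We give a simpler proof of their main theorem.
As in~\cite{OPS26}, nothing is assumed about the spread of the points or the magnitude of the penalties.

\begin{theorem}[{\cite[Theorem~1]{OPS26}}]\label{thm:main}
There is a randomized algorithm that takes $n$ red and blue points with nonnegative penalties in a metric space of constant doubling dimension, together with $\varepsilon>0$, runs in $O(n\poly(\log n,1/\varepsilon))$ time, and outputs a matching whose cost is at most $(1+\varepsilon)\OPT$ with probability at least $1-1/n$.
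\end{theorem}

We use no lemma of~\cite{OPS26} and no matching or flow solver.
Beyond textbook algorithms, the only result we import is the standard construction of a sparse spanner (Lemma~\ref{lem:spanner}), which is also used in~\cite{OPS26}.
It is needed only in a preprocessing step that estimates $\OPT$ within a factor of $2n^2$.

\subparagraph*{Additional related work.}
The ingredients of our proof have a long history, and our contribution is a formulation in which they fit together with little effort.
Routing through the portals of a random hierarchy is due to Arora~\cite{Arora98}.
It was applied to matching by Varadarajan and Agarwal~\cite{VA99} and carried over to doubling metrics by Talwar~\cite{Talwar04}.
Section~\ref{sec:hubs} is a stripped-down version of Talwar's construction.

Adding a small charge to each edge in order to keep augmentations short goes back to cost scaling~\cite{GabowT89,GoldbergT90}.
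The form we use accepts an improvement only if its gain is proportional to its size, and is essentially the geometric scaling of Schulz and Weismantel~\cite{SW02}.
Agarwal, Chang, Raghvendra, and Xiao~\cite{ACRX22} cancel negative cycles under charged costs as part of their augmenting-path algorithm for Euclidean perfect matching.
Tables of boundary-to-boundary distances are a standard tool for shortest paths in graphs of small treewidth~\cite{CZ00}, and they also underlie the data structures of~\cite{ACRX22,OPS26,RA20}.

The assignment problem to which we reduce is a minimum-cost flow problem on a sparse graph of small treewidth.
After rounding the costs, one could hand it to the interior point method of Dong and Ye~\cite{DY23}, or to the near-linear time algorithm for general graphs in a recent preprint of Wice~\cite{Wice26}.
This would move the difficulty into substantial continuous-optimization machinery.
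We solve the problem directly.

\subparagraph*{Terminology and conventions.}
We assume that $n\ge2$ and $\varepsilon\le1$.
Evaluating a distance, performing an arithmetic operation, and drawing a uniform random number take constant time.
Directed graphs may have loops and parallel arcs, and a \emph{walk} may repeat vertices and arcs.
We write $\phi(P)$ for the total weight of a walk $P$, and call $P$ \emph{negative} if $\phi(P)<0$.

An \emph{$s$-net} of $A\subseteq X$ is a subset $N\subseteq A$ whose pairwise distances exceed $s$ and which has a point within distance $s$ of every point of $A$.
A greedy scan finds one in $O(|A||N|)$ time.
If $A$ has diameter at most $\Delta$ and $0<\eta\le1$, then an $\eta\Delta$-net of $A$ has at most $(4/\eta)^{\ddim}$ points.
Indeed, $\lceil\log_2(2/\eta)\rceil$ applications of the doubling property cover $A$ by at most that many balls of radius $\eta\Delta/2$, and each ball contains at most one net point.

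\section{Main Obstacles and Our Approach}
We first recall where the work in the earlier proof lies, and then explain how we avoid it.

\subparagraph*{The framework of Oh, Park, and Song.}
The proof in~\cite{OPS26} encodes the penalties in a \emph{prism graph} made of two linked copies of the input.
Following Raghvendra and Agarwal~\cite{RA20}, it builds a perfect matching of this graph by repeatedly augmenting along a cheapest path.
Distances are rounded so that the edges fall into few classes of equal cost.
To keep the paths short, a charge $\theta$ is added to each \emph{non-local} edge, that is, to each edge within a copy whose endpoints are not currently matched in a common class.

\subparagraph*{Why its analysis is involved.}
Locality depends on the current matching, so an augmentation changes the costs of edges that are not on the path.
One must then prove that no negative alternating cycle ever appears, and that the two copies can be kept symmetric.
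Moreover, the data structure has to regroup the points according to where their current partners lie.

\subparagraph*{Our approach.}
We do not record who is matched to whom.
Each point chooses one of polylogarithmically many \emph{hubs} and pays its distance to that hub, and every hub must receive equally many red and blue points.
Penalties are handled by one additional hub that is exempt from this rule.
The price of moving a point to another hub now depends on that point alone.

We also make no attempt to prevent negative cycles, and instead use them to make progress.
We charge $\theta$ for each move and execute any cycle of moves that is profitable despite the charge.
When none is left, the assignment is within $n\theta$ of optimal, and we halve $\theta$.
The gap is then at most $2n\theta$ and every move gains $\theta$ on average, so at most $2n$ moves occur before the next halving.

Finally, the points can be ordered so that each hub serves an interval.
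An interval of points then shares few hubs with the other points, and a binary tree over the order finds a profitable cycle in time nearly proportional to its length.

\section{Main Algorithm}
In this section, we reduce the problem to assigning points to hubs and describe the local search.
We begin with a preprocessing step that leaves only $O(\log n)$ relevant distance scales.

\subparagraph*{Decomposition into clusters with bounded diameter.}
The following lemma is proved in Section~\ref{sec:coarse}.

\begin{lemma}\label{lem:coarse}
In $O(n\log n)$ time, we can either find a matching of cost zero, or compute a number $W>0$ with $\OPT\le W\le 2n^2\OPT$ and a partition $\mathcal P_0$ of $X$ with two properties: every part has diameter at most $2nW$, and any two points at distance at most $W$ lie in the same part.
\end{lemma}

In the first case we are done, so assume the second.
We replace every penalty $p(v)$ by $\min\{p(v),3W\}$.
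A matching that costs at most $2W$ under either penalty function pays no altered penalty, and hence has the same cost under both.
Since $(1+\varepsilon)\OPT\le2W$, the replacement changes neither $\OPT$ nor the set of $(1+\varepsilon)$-approximate matchings.
From now on, all penalties are at most $3W$.

\subsection{Hub Systems}
A \emph{hub system} consists of a \emph{penalty hub} $z$, a set of \emph{ordinary hubs}, and, for each $v\in X$, a set $H(v)\ni z$ of hubs \emph{available} to $v$.
Each ordinary hub is located at a point of $X$, and distinct hubs may share a location.
We set $c(v,z)=p(v)$, and for an ordinary hub $h$ we let $c(v,h)$ be the distance from $v$ to the location of $h$.
The system has \emph{width} $K$ if $|H(v)|\le K$ for all $v$, and it comes with a linear order of $X$ in which the points to which any one hub is available are consecutive.

An \emph{assignment} $a$ selects a hub $a(v)\in H(v)$ for each $v\in X$, and costs $c(a)=\sum_v c(v,a(v))$.
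The \emph{surplus} of a hub is the number of red points assigned to it minus the number of blue points assigned to it.
The assignment is \emph{balanced} if every ordinary hub has surplus zero, in which case $z$ has surplus $|R|-|B|$.
Let $c^*$ be the minimum cost of a balanced assignment.

A balanced assignment $a$ yields a matching $M_a$: pair the red and blue points at each ordinary hub arbitrarily, and leave the points at $z$ unmatched.
By the triangle inequality,
\begin{equation}\label{eq:matching}
  \mathrm w(M_a)\le c(a).
\end{equation}

\subsection{Approximating Distances by Hubs}\label{sec:hubs}
Conversely, a few hubs per point suffice to imitate an optimal matching.

\begin{lemma}\label{lem:hubs}
For some $K=\poly(\log n,1/\varepsilon)$, we can construct in $O(nK)$ time a random hub system of width $K$ such that $c^*\le(1+\varepsilon/2)\OPT$ with probability at least $1/2$.
\end{lemma}
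\begin{proof}
Set
\[
  \Delta_i=\frac{2nW}{2^i},\qquad L=\lceil\log_2(4n^4)\rceil,\qquad \kappa=32^{\ddim},\qquad \eta=\frac{\varepsilon}{8(1+8\kappa L)}.
\]
Note that $\Delta_L\le W/(2n^3)\le\OPT/n$.

We build nested partitions of $X$ into \emph{clusters} of levels $0,\dots,L$, where a level-$i$ cluster has diameter at most $\Delta_i$.
Level $0$ is $\mathcal P_0$.
To split a cluster $A$ of level $i<L$, list the at most $\kappa$ points of a $(\Delta_i/8)$-net of $A$, and draw $\rho$ uniformly from $[\Delta_i/8,\Delta_i/4]$.
Each point of $A$ joins the first net point within distance $\rho$ of it.
The nonempty groups have diameter at most $2\rho\le\Delta_{i+1}$ and become clusters of level $i+1$.
Two points $u,v\in A$ are separated only if $\rho$ lies between $d(u,q)$ and $d(v,q)$ for some net point $q$.
Each of these at most $\kappa$ intervals has length at most $d(u,v)$.
Hence, conditioned on levels $0,\dots,i$,
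\begin{equation}\label{eq:separation}
  \Pr[\text{splitting $A$ separates $u$ and $v$}]\le 8\kappa\, d(u,v)/\Delta_i .
\end{equation}

For every $i\le L$ and every level-$i$ cluster $A$, place a new ordinary hub at each point of an $\eta\Delta_i$-net of $A$, and make it available exactly to the points of $A$.
In a depth-first order of the hierarchy, every cluster is consecutive.
Thus the system has width $K=1+(L+1)(4/\eta)^{\ddim}=\poly(\log n,1/\varepsilon)$.
With greedy nets, the construction takes $O(nK)$ time.

Fix an optimal matching $M^*$, and assign its unmatched points to $z$.
A pair $(r,b)\in M^*$ has length at most $W$, so it lies in a level-$0$ cluster.
Let $i(r,b)$ be the largest level at which $r$ and $b$ share a cluster, and assign both points to a hub of that cluster within distance $\eta\Delta_{i(r,b)}$ of $r$.
Together they pay at most $d(r,b)+2\eta\Delta_{i(r,b)}$.
This assignment is balanced, so
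\[
  c^*\le\OPT+Z,\qquad\text{where } Z=2\eta\sum_{(r,b)\in M^*}\Delta_{i(r,b)}.
\]
By~\eqref{eq:separation}, we have $\Pr[i(r,b)=i]\le8\kappa\,d(r,b)/\Delta_i$ for each $i<L$, and so $\mathbb E[\Delta_{i(r,b)}]\le\Delta_L+8\kappa L\,d(r,b)$.
Summing over the pairs gives $\mathbb E[Z]\le2\eta(1+8\kappa L)\OPT=\varepsilon\OPT/4$.
The lemma follows from Markov's inequality.
\end{proof}

\subsection{Algorithm}
Fix a hub system of width $K$.
For an assignment $a$ and a charge $\theta>0$, the \emph{exchange graph} $G(a,\theta)$ has the hubs as its vertices.
For each point $v$ and each hub $h\in H(v)\setminus\{a(v)\}$, it has one arc, which represents \emph{moving} $v$ to $h$.
This arc has \emph{label} $v$ and weight
\[
  c(v,h)-c(v,a(v))+\theta .
\]
It is directed from $a(v)$ to $h$ if $v$ is red, and from $h$ to $a(v)$ if $v$ is blue.
In both cases, the move transfers one unit of surplus from the tail of the arc to its head.
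A walk is \emph{proper} if no label occurs on it twice, so that all of its moves can be performed together.

The local search is as follows. We call each iteration of Step~2 a \emph{phase}.
\begin{enumerate}
  \item Assign every point to $z$, and set $\theta=3W$.
  \item While $\theta>\varepsilon W/(4n^3)$, halve $\theta$ and then repeat the following until $G(a,\theta)$ has no negative closed walk: find a proper negative closed walk, and perform its moves.
  \item Return $M_a$.
\end{enumerate}
The walks are supplied by the following lemma, which is proved in Section~\ref{sec:ds}.

\begin{lemma}\label{lem:ds}
Given a hub system of width $K$, an assignment $a$, and a charge $\theta$, we can build in $O(nK^4)$ time a data structure with two operations.
An \emph{update} moves one point to another available hub in $O(K^4\log n)$ time.
A \emph{query} either reports in $O(1)$ time that $G(a,\theta)$ has no negative closed walk, or returns a proper negative closed walk in $O(\ell\log n)$ time, where $\ell$ is its number of arcs.
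\end{lemma}

\section{Analysis of the Algorithm}
In this section, we derive Theorem~\ref{thm:main} from the three lemmas above.

\subsection{Correctness and Approximation Bound}
A proper negative closed walk guarantees progress, and the absence of negative closed walks guarantees near-optimality.

\begin{lemma}\label{lem:exchange}
Let $a$ be a balanced assignment.
\begin{description}
  \item[(a)] Performing the moves of a proper negative closed walk of $G(a,\theta)$ with $\ell$ arcs keeps the assignment balanced and lowers its cost by more than $\ell\theta$.
  \item[(b)] If $G(a,\theta)$ has no negative closed walk, then $c(a)\le c^*+n\theta$.
\end{description}
\end{lemma}
\begin{proof}
Consider any $\ell$ arcs with distinct labels, and let $a'$ be the result of performing their moves.
Their total weight is $c(a')-c(a)+\ell\theta$.
Since each move transfers one unit of surplus along its arc, $a'$ is balanced if and only if every hub has equal in-degree and out-degree in this set of arcs.
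This proves~(a).

For~(b), let $a'$ be an optimal balanced assignment, and take the $\ell\le n$ arcs that move each point $v$ with $a(v)\ne a'(v)$ to $a'(v)$.
In-degrees equal out-degrees, so these arcs decompose into directed cycles, none of which is negative.
Hence $c^*-c(a)+\ell\theta\ge0$.
\end{proof}

\subsection{Time Complexity}
The same lemma limits the work done in a phase.

\begin{lemma}\label{lem:phase}
Every phase performs at most $2n$ moves, and ends with a balanced assignment $a$ satisfying $c(a)\le c^*+n\theta$.
\end{lemma}
\begin{proof}
After Step~1, the assignment is balanced and $c(a)\le3nW\le c^*+n\theta$.
By induction, a phase therefore starts with a balanced assignment of cost at most $c^*+2n\theta$, where $\theta$ is the halved charge.
By Lemma~\ref{lem:exchange}(a), a walk with $\ell$ moves preserves balance and lowers the cost by more than $\ell\theta$.
The cost cannot drop below $c^*$, so the phase ends after at most $2n$ moves.
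At that time, Lemma~\ref{lem:exchange}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After the preprocessing, draw a hub system by Lemma~\ref{lem:hubs} and run the local search.
When it stops, $n\theta\le\varepsilon W/(4n^2)\le\varepsilon\OPT/2$.
By~\eqref{eq:matching} and Lemma~\ref{lem:phase}, the returned matching costs at most $c^*+\varepsilon\OPT/2$, which is at most $(1+\varepsilon)\OPT$ with probability at least $1/2$.
The cheapest matching from $\lceil\log_2n\rceil$ independent runs meets this bound with probability at least $1-1/n$.

A run has $O(\log(n/\varepsilon))$ phases.
In each phase, we build the data structure of Lemma~\ref{lem:ds} anew, extract walks with at most $2n$ arcs in total, and make at most $2n$ updates.
This takes $O(nK^4\log n)$ time.
The total time is thus $O(nK^4\log^2n\log(n/\varepsilon))=O(n\poly(\log n,1/\varepsilon))$.
\end{proof}

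\section{Data Structure}\label{sec:ds}
This section proves Lemma~\ref{lem:ds}.
Build a balanced binary tree whose leaves are the points of $X$ in the order of the hub system, and identify each node with the interval $I$ of points below it.
The \emph{boundary} $\partial I$ is the set of hubs that are available both to a point in $I$ and to a point outside $I$.
Since every hub serves consecutive points, a boundary hub is available to the first or the last point of $I$.
Hence $|\partial I|\le2K$, and all boundaries can be listed in $O(nK)$ time from the first and last point served by each hub.

Let $G_I$ be the subgraph of $G(a,\theta)$ that keeps only the arcs with labels in $I$.
We call $I$ \emph{bad} if $G_I$ has a negative closed walk, and \emph{good} otherwise.
For a good node $I$, let $D_I(x,y)$ be the minimum weight of a walk from $x$ to $y$ in $G_I$, or $\infty$ if there is none.
In particular, $D_I(x,x)=0$.

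\subsection{Compressed Graph}
We define a \emph{compressed graph} $S_I$ for every node $I$ without a bad child.
For a leaf, $S_I$ is $G_I$ restricted to the hubs available to its point.
For a node with good children $I_1$ and $I_2$, the vertex set of $S_I$ is $\partial I_1\cup\partial I_2$, which contains $\partial I$.
Each child $J$ contributes an arc $x\to y$ of weight $D_J(x,y)$ for all $x,y\in\partial J$ with $D_J(x,y)<\infty$, including the zero-weight loops.
In both cases, $S_I$ has at most $4K$ vertices and $O(K^2)$ arcs.

\begin{lemma}\label{lem:compress}
A node $I$ without a bad child is bad if and only if $S_I$ has a negative closed walk.
If $I$ is good, then the distance from $x$ to $y$ in $S_I$ equals $D_I(x,y)$ for all $x,y\in\partial I$.
\end{lemma}
\begin{proof}
This is immediate for a leaf, so let $I$ be internal.
Every walk in $S_I$ gives a walk in $G_I$ with the same ends and the same weight.
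Conversely, take a walk in $G_I$ with both ends in $\partial I$, and cut it wherever its labels switch from one child to the other.
Each piece lies in $G_J$ for a child $J$, and each of its ends is available both to a point in $J$ and to a point outside $J$.
So the piece can be replaced by an arc of $S_I$ of no larger weight.
Finally, a negative closed walk in $G_I$ has labels in both children, because they are good.
We rotate it to start at a switch and apply the same replacement.
\end{proof}

Every node records whether it is good.
A node with a bad child is bad, and stores nothing more.
Any other node $I$ stores the following.
\begin{itemize}
  \item If $I$ is bad, it stores a negative closed walk of $S_I$ with the \emph{fewest arcs}.
  \item If $I$ is good, it stores $D_I(x,y)$ for all $x,y\in\partial I$. For each finite value, it also stores a walk with the \emph{fewest arcs} among the minimum-weight walks from $x$ to $y$ in $S_I$.
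\end{itemize}
By minimality, a stored walk is a simple cycle or a simple path of $S_I$ and uses no loop.
It therefore has at most $4K$ arcs.
The Bellman--Ford recurrence, run from every vertex of $S_I$, finds a minimum-weight walk with exactly $k$ arcs for every pair of ends and every $k\le4K$, in $O(K^4)$ total time.
By Lemma~\ref{lem:compress}, the record of a node can thus be computed from the records of its children in $O(K^4)$ time.

\subsection{Finding Negative Walks and Updating}
The \emph{expansion} of a walk stored at a leaf is the walk itself.
To expand a walk stored at an internal node $I$, we replace each arc $x\to y$, contributed by a child $J$, by the expansion of the walk that $J$ stores for $(x,y)$.
The result is a walk in $G_I$ with the same ends and the same weight.
The fewest-arcs rule ensures that it moves no point twice.

\begin{lemma}\label{lem:proper}
The expansion of every stored walk is proper.
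\end{lemma}
\begin{proof}
We use induction on the height of the node.
At a leaf $\{v\}$, either all arcs leave $a(v)$ or all arcs enter it, and none is a loop.
So a walk has at most one arc.

Let $P$ be stored at an internal node $I$.
By induction, each single arc of $P$ expands to a proper walk.
Suppose that a label $v$ occurs in the expansions of two arcs of $P$, and display these arcs by writing
\[
  P=P_1\circ(x\to y)\circ P_2\circ(x'\to y')\circ P_3 .
\]
Both arcs are contributed by the child $J$ containing $v$.
Both expansions visit the hub $a(v)$, since every arc with label $v$ is incident to it.
Exchanging their portions after this visit gives walks in $G_J$ from $x$ to $y'$ and from $x'$ to $y$.
Therefore
\[
  D_J(x,y')+D_J(x',y)\le D_J(x,y)+D_J(x',y').
\]
Using the corresponding arcs contributed by $J$, form the following two walks in $S_I$:
\[
  Q=P_1\circ(x\to y')\circ P_3\qquad\text{and}\qquad C=P_2\circ(x'\to y).
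\]
The walk $Q$ has the same ends as $P$, and $C$ is closed.
Each has fewer arcs than $P$, and $\phi(Q)+\phi(C)\le\phi(P)$.

If $I$ is bad, then $P$ is closed and negative, so one of $Q$ and $C$ is a negative closed walk.
If $I$ is good, then $\phi(C)\ge0$ by Lemma~\ref{lem:compress}, so $\phi(Q)\le\phi(P)$.
Either conclusion contradicts the choice of $P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ds}]
We compute the records of the $O(n)$ nodes bottom-up in $O(nK^4)$ time.
Moving a point $v$ changes only the arcs with label $v$.
An update therefore recomputes only the $O(\log n)$ records on the path from $v$ to the root.

If the root is good, a query reports that there is no negative closed walk.
Otherwise, it descends through bad nodes to one without a bad child, and returns the expansion of the walk stored there.
This is a negative closed walk of $G(a,\theta)$, and it is proper by Lemma~\ref{lem:proper}.
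Let $\ell$ be its number of arcs.
Stored walks use no loops, so every arc met during the expansion has distinct ends and expands to at least one arc.
Hence at most $\ell$ arcs are met at each depth of the tree, and the query takes $O(\ell\log n)$ time.
\end{proof}

\section{Decomposition into Clusters with Bounded Diameter}\label{sec:coarse}
It remains to prove Lemma~\ref{lem:coarse}.
As in~\cite{OPS26}, we obtain a coarse estimate of $\OPT$ from a spanner.
There, the spanner is turned into a tree metric, on which the problem is solved exactly by adapting the algorithm of Sato et al.~\cite{SYK20}.
For our purposes, counting points in connected components is enough.

\begin{lemma}[Gottlieb and Roditty~\cite{GR08}; see also~\cite{HM06}]\label{lem:spanner}
For a set $X$ of $n$ points in a metric space of constant doubling dimension, one can compute in $O(n\log n)$ time a graph on $X$ with $O(n)$ edges, each of length equal to the distance between its ends, in which any two points $u,v$ are joined by a path of length at most $2d(u,v)$.
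\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Compute this graph.
For $t\ge0$, a \emph{$t$-component} is a connected component that remains after deleting the edges longer than $t$.
A $t$-component has diameter at most $nt$, and two points at distance at most $t/2$ lie in the same $t$-component.

Call $t$ \emph{feasible} if there is a matching, its \emph{witness}, that pairs points only within $t$-components and matches every point of penalty greater than $t$.
Suppose that a $t$-component has $n_R$ red and $n_B$ blue points, of which $m_R$ and $m_B$ have penalty greater than $t$.
Then $t$ is feasible if and only if every $t$-component satisfies
\[
  \max\{m_R,m_B\}\le\min\{n_R,n_B\}.
\]
Indeed, the number of pairs of a witness in the component lies between the two sides.
Conversely, if the inequality holds, we choose $\min\{n_R,n_B\}$ points of each color, including all those of penalty greater than $t$, and pair them arbitrarily.
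Thus we can test $t$, and find a witness if there is one, in $O(n)$ time.

Feasibility is monotone in $t$, holds for large $t$, and depends only on which edge lengths and penalties are at most $t$.
So there is a least feasible value $\tau$, and it is zero, an edge length, or a penalty.
We find it in $O(n\log n)$ time by sorting these values and using binary search.

An optimal matching is a witness for $t=2\OPT$, so $\tau\le2\OPT$.
A witness for $\tau$ has at most $n$ pairs and unmatched points in total, each of which costs at most $n\tau$.
Hence it costs at most $n^2\tau$.
If $\tau=0$, we return this witness.
Otherwise, $W=n^2\tau$ satisfies $\OPT\le W\le2n^2\OPT$, and the $2W$-components form the required partition $\mathcal P_0$.
\end{proof}

\end{document}
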